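\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Leb}{\mathbf{L}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\rr}{\mathbf{r}}
\DeclareMathOperator*{\Ave}{Ave}

\title[Greedy bases and mixed smoothness]{Best greedy bases for classes of
mixed smoothness in the spaces $L_p(\TT^d)$, $1<p<\infty$}
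\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\ge2$, $1<p<\infty$, $p\neq2$, and $\kappa=|1/2-1/p|$. Hyperbolic
wavelets approximate Sobolev classes of mixed smoothness $r$ in $L_p(\TT^d)$
at the $m$-term rate $m^{-r}$, up to logarithms, but they are not a greedy
basis. We show that no greedy basis attains this rate. There is a greedy
basis with rate $m^{-r}\exp(C(\log m)^\alpha)$ if and only if
$\alpha\ge1-1/d$. More generally, there is an unconditional basis with this
rate and with Lebesgue greedy constants $O((\log m)^\beta)$ if and only if
$d\alpha+\beta/\kappa\ge d-1$. The extremal bases are tensor powers of
orthonormal systems of trigonometric polynomials. We also show that no greedy
basis is universal for the anisotropic Sobolev classes.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}
\noindent
Let $d\ge2$, identify $\TT$ with $[0,1)$, and write $L_p$ for the real or
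complex space $L_p(\TT^d)$, $1<p<\infty$. Its dual is $L_{p'}$, $p'=p/(p-1)$,
under the pairing $\langle f,g\rangle=\int fg$. Let $\BB=(\xx_j)_{j=1}^\infty$
be a normalized basis of $L_p$ with coordinate functionals $(\xx_j^*)$. The
\textit{best $m$-term errors} of a function $f$ and of a class $F\subseteq L_p$
are
\[
\sigma_m[\BB](f)=\inf_{\#A\le m,\ (c_j)}
\Big\Vert f-\sum_{j\in A}c_j\xx_j\Big\Vert_p,
\qquad
\sigma_m[\BB](F)=\sup_{f\in F}\sigma_m[\BB](f).
\]
The \textit{greedy sum} $\GG_m(f)$ retains the $m$ terms of the expansion of
$f$ whose coefficients are largest in modulus, ties being decided by the index.
The \textit{Lebesgue greedy constant} $\Leb_m[\BB]$ is the least $C$ such that
\[
\Vert f-\GG_m(f)\Vert_p\le C\,\sigma_m[\BB](f),\quad f\in L_p,
\]
and $\BB$ is \textit{greedy} if $\sup_m\Leb_m[\BB]<\infty$. By a theorem of
Konyagin and Temlyakov \cite{KT}, this happens exactly when $\BB$ is
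unconditional and democratic. The univariate Haar system is the basic example
\cite{T98a}.

DeVore, Petrova and Temlyakov \cite{DPT} studied the following
\textit{best basis problem}: given a class $F$, how fast can $\sigma_m[\BB](F)$
decay when $\BB$ ranges over all greedy bases of $L_p$? They answered it for
classes that are suitably aligned with some greedy basis, as isotropic Besov
classes are with wavelets. To our knowledge, the problem has remained open for
the classes of \textit{dominating mixed smoothness}. The model case is the unit
ball $W^r_q$, $r>0$, $1<q<\infty$, of the norm
\[
\Vert f\Vert_{W^r_q}=\Big\Vert\sum_{\xi\in\ZZ^d}
\prod_{i=1}^d(1+\xi_i^2)^{r/2}\,\widehat f(\xi)\,e^{2\pi i\xi\cdot x}\Big\Vert_q .
\]

The natural bases for these classes are the tensor powers of univariate
wavelet bases, known as \textit{hyperbolic wavelets}. For $r$ large enough they
give the rate $m^{-r}(\log m)^{(d-1)r}$ (see \cite{T00} and the survey
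\cite{DTU}). However, they are greedy only when $p=2$. Put
\begin{equation}\label{Kappa}
\kappa=\left|\frac12-\frac1p\right|.
\end{equation}

\begin{theorem}[\cite{T98b,W00}]\label{TW}
The Lebesgue greedy constants of the normalized tensor product Haar system in
$L_p$ are of order $(\log m)^{(d-1)\kappa}$.
\end{theorem}

Kerkyacharian, Picard and Temlyakov \cite{KPT} extended the upper estimate in
Theorem~\ref{TW} to the tensor powers of any greedy basis of $L_p[0,1]$. The
lower estimate does not extend, since Kamont \cite{Kamont} found a general Haar
system all of whose tensor powers are greedy. Thus the product structure alone
does not rule out a basis that is greedy and approximates $W^r_q$ as well as
hyperbolic wavelets do. Nor can such a basis be excluded by lower estimates for
$\sigma_m$ that hold for all unconditional bases, because these apply to
hyperbolic wavelets too.

We prove that no such basis exists, and we find the exact exponent of the
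loss. Given $\alpha>0$, say that $\BB$ \textit{approximates $F$ with order $r$
and loss $\alpha$} if there is a constant $C$ such that
\begin{equation}\label{Loss}
\sigma_m[\BB](F)\le C\,m^{-r}\exp\big(C(\log m)^\alpha\big),\quad m\ge2.
\end{equation}

\begin{theorem}\label{MainGreedy}
Let $1<p,q<\infty$, $p\ne2$, $r>(1/q-1/p)_+$ and $\alpha>0$. Some greedy basis
of $L_p$ approximates $W^r_q$ with order $r$ and loss $\alpha$ if and only if
$\alpha\ge1-1/d$.
\end{theorem}

This is the case $\beta=0$ of the next theorem, which describes the whole range
between greedy bases and hyperbolic wavelets.

\begin{theorem}\label{Main}
Let $p,q,r,\alpha$ be as in Theorem~\ref{MainGreedy} and let $\beta\ge0$. The
following are equivalent.
\begin{itemize}
\item[(a)] There is a normalized unconditional basis $\BB$ of $L_p$ with
$\Leb_m[\BB]=O((\log m)^\beta)$ that approximates $W^r_q$ with order $r$ and
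loss $\alpha$.
\item[(b)] $d\alpha+\beta/\kappa\ge d-1$.
\end{itemize}
When \textup{(b)} holds, $\BB$ can be taken to be the $L_p$-normalized $d$th
tensor power of an orthonormal basis of trigonometric polynomials that depends
only on $d$ and $\alpha$.
\end{theorem}

In particular, the exponent $(d-1)\kappa$ of Theorem~\ref{TW} cannot be lowered
by any unconditional basis that retains the rate $m^{-r}$ up to a power of
$\log m$. The competing bases need not be orthogonal, localized, or of product
form. The sharpness concerns the exponents: for $\alpha<1-1/d$, every greedy
basis satisfies $\sigma_m[\BB](W^r_q)\ge m^{-r}\exp((\log m)^\alpha)$ for
infinitely many $m$, but we do not decide whether $C(\log m)^{1-1/d}$ can be
replaced by $o((\log m)^{1-1/d})$ in \eqref{Loss}.

The method also applies to \textit{universality}. For $\rr\in(0,\infty)^d$ let
$\mathbf W^{\rr}_q$ be the unit ball of the anisotropic Sobolev norm
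\[
\Vert f\Vert_{\rr,q}=\sum_{i=1}^d\Big\Vert\sum_{\xi\in\ZZ^d}
(1+\xi_i^2)^{r_i/2}\,\widehat f(\xi)\,e^{2\pi i\xi\cdot x}\Big\Vert_q,
\]
and let $g(\rr)=(\sum_i1/r_i)^{-1}$. Temlyakov \cite{T02} studied bases that
serve all anisotropies at once, and showed that tensor product systems of
wavelet type are universal in this sense. No greedy basis is.

\begin{theorem}\label{Universal}
Let $1<p,q<\infty$, $p\neq2$, $\alpha>0$ and $\beta\ge0$. Let $O$ be a nonempty
open set of vectors $\rr$ with $g(\rr)>(1/q-1/p)_+$. There is a normalized
unconditional basis $\BB$ of $L_p$ with $\Leb_m[\BB]=O((\log m)^\beta)$ that
approximates every class $\mathbf W^{\rr}_q$, $\rr\in O$, with order $g(\rr)$
and loss $\alpha$ if and only if $d\alpha+\beta/\kappa\ge d-1$.
\end{theorem}

Both directions depend on treating a basis together with its dual. Let
\begin{equation}\label{Fund}
\varphi_m=\sup\Big\{\Big\Vert\sum_{j\in A}\varepsilon_j\xx_j\Big\Vert_p
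\colon \#A=m,\ |\varepsilon_j|=1\Big\},
\end{equation}
and let $\varphi_m^*$ be the same quantity for $(\xx_j^*)$ in $L_{p'}$. The
comparison of $\varphi_m\varphi_m^*$ with $m$ goes back to \cite{DKKT}. We use
the following estimate of Albiac, Ansorena and Bern\'a.

\begin{theorem}[\cite{AAB}]\label{Bidem}
If $\BB$ is a normalized basis whose coordinate projections, onto arbitrary
sets of indices, have norm at most $K$, then
\[
\Leb_m[\BB]\le K+\max_{i\le m}\frac{\varphi_i\,\varphi_i^*}{i}.
\]
\end{theorem}

The idea behind the lower estimate is as follows. There are about $n^d$ shapes
of dyadic rectangles with volume between $2^{-Cn}$ and $2^{-n}$. If a greedy
basis approximates the wavelets of these shapes efficiently, then on average
only $O(n)$ of the basis elements involved are significant at a given point.
Hence a single element must stand in for rectangles of very different shapes.
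It then determines a rectangle of very small volume, and there are too few
elements for this to happen often. Section~\ref{Counting} contains the counting
argument, and Section~\ref{Lower} reduces the problem for an arbitrary basis to
it. In Section~\ref{Upper} we build the extremal bases and complete the proofs.

We close this section with some notation. We write $a\lesssim b$ if $a\le Cb$
with $C$ depending only on the fixed parameters and the fixed basis, and
$a\approx b$ if $a\lesssim b\lesssim a$. A dyadic interval of length $2^{-k}$
has \textit{level} $k$. For $k\in\NN_0^d$, $\DD_k$ is the set of dyadic
rectangles in $[0,1)^d$ of \textit{shape} $k$, that is, with sides of levels
$k_1,\dots,k_d$. We put $|k|=\sum_ik_i$. Inequalities between shapes and the
maximum $k\vee k'$ are taken coordinatewise. For an integer $l$, $k+l$ means
$(k_1+l,\dots,k_d+l)$.

Let $h_I$ be the $\pm1$-valued Haar function on $I$. We use the periodized
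Meyer wavelets in the following standard form (see \cite{Meyer,W97}). There is
a unitary operator on $L_2(\TT)$ that fixes the constants, induces an
automorphism of $L_\rho(\TT)$ for every $1<\rho<\infty$, and maps $h_I$, for
$I$ of level $k$, to a real trigonometric polynomial $\omega_I$ with spectrum
in $\{2^k/3\le|\xi|\le2^{k+2}/3\}$. By Fubini's theorem, its $d$th tensor power
$\mathcal U$ is an automorphism of $L_\rho$. The functions
$\omega_R=\omega_{I_1}\otimes\dots\otimes\omega_{I_d}$, where
$R=I_1\times\dots\times I_d$, satisfy $\langle\omega_R,\omega_R\rangle=|R|$ and
\begin{equation}\label{LP}
\Big\Vert\sum_Rc_R\omega_R\Big\Vert_\rho\approx
\Big\Vert\Big(\sum_R|c_R|^2\chi_R\Big)^{1/2}\Big\Vert_\rho,
\quad 1<\rho<\infty.
\end{equation}

\section{A counting estimate for families of dyadic rectangles}\label{Counting}
\noindent
An \textit{$n$-cube} will be a set of shapes
\begin{equation}\label{Cube}
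\KK=k^0+\{0,\dots,n-1\}^d,\qquad \min_ik_i^0\ge n.
\end{equation}
A \textit{configuration} over $\KK$ consists of a probability space
$(\Omega,\mu)$ and, for each $k\in\KK$, a measurable set
$\Omega_k\subseteq\Omega$ and measurable maps
\[
R_k\colon\Omega_k\to\DD_k,\qquad j_k\colon\Omega_k\to\NN.
\]
The shape $k$ is \textit{active} at $x$ if $k\in\KK$ and $x\in\Omega_k$. In
that case, for $0\le k'\le k$, we denote by $R_k(x)[k']$ the rectangle in
$\DD_{k'}$ that contains $R_k(x)$.

\begin{proposition}\label{Count}
Let $C\ge1$, $\eta>0$ and $0<\alpha,\theta<1$. If $n$ is large enough and
$\ell=\lceil n^\alpha\rceil$, then no configuration over an $n$-cube $\KK$ has
all of the following properties.
\begin{itemize}
\item[(i)] $\sum_{k\in\KK}\mu(\Omega_k)\ge n^d/C$.
\item[(ii)] Each $j_k$ takes at most $C2^{|k|+\ell}$ values, and $R_k$ takes at
most $2^\ell$ values on each level set of $j_k$.
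\item[(iii)] $\int\#\{j_k(x)\colon k\text{ active at }x\}\,d\mu(x)
\le Cn^{d-d\alpha-\eta}$.
\item[(iv)] For every $S\subseteq\KK$ and every dyadic rectangle $Q$,
\[
\mu\{x\colon R_k(x)\subseteq Q\text{ for some }k\in S\text{ active at }x\}
\le C(\#S)^\theta|Q|.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that (i)--(iv) hold. If $S$ is a finite set of shapes, all of them at
least $k'$, then summing (iv) over $Q\in\DD_{k'}$ gives
\begin{equation}\label{Ancestors}
\int\#\{R_k(x)[k']\colon k\in S\text{ active at }x\}\,d\mu(x)\le C(\#S)^\theta.
\end{equation}
Put $\zeta=\eta/(2d)$, and fix positive integers $N$ and $H$, independent of
$n$, with
\begin{equation}\label{NH}
\frac{2^{d+1}C(N+1)^\theta}{\zeta N}\le\frac1{4C},
\qquad 2N^2H^{\theta-1}\le1.
\end{equation}
Let $w=\lfloor(n/\ell)^{1/N}\rfloor$, which is at least $2$ for large $n$, and
let $\ell_i=\ell w^i$ for $0\le i\le N$. Then $\ell_N\le n\le2^N\ell_N$. An
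\textit{$i$-block} is a set of the form
\[
k^0+\ell_iz+\{0,\dots,\ell_i-1\}^d,\quad z\in\ZZ^d,
\]
that meets $\KK$. For each $i$, the $i$-blocks have at most $(2n)^d$ elements
in total.

\smallskip
\noindent\textit{Step 1: an exceptional set.}
Call $x$ \textit{exceptional} if there are $i<N$ and shapes $k,\tilde k,k''$
active at $x$ such that
\begin{gather*}
j_k(x)=j_{\tilde k}(x),\qquad \Vert k-\tilde k\Vert_\infty\ge(d+4)\ell_i,\\
R_{k''}(x)\subseteq R_k(x)[k-\ell_i]\cap R_{\tilde k}(x)[\tilde k-\ell_i].
\end{gather*}
Fix $i,k,\tilde k,k''$ with $\Vert k-\tilde k\Vert_\infty\ge(d+4)\ell_i$, and
let $e=\min\{|k|,|\tilde k|\}$. By (ii), the pair $(R_k,R_{\tilde k})$ takes at
most $C2^{e+3\ell}$ values on the set where $j_k=j_{\tilde k}$. For each value,
the intersection above is either empty or a dyadic rectangle of shape
$(k\vee\tilde k)-\ell_i$. Since
$|k\vee\tilde k|\ge e+\Vert k-\tilde k\Vert_\infty$, its volume is at most
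$2^{-e-4\ell_i}$. Applying (iv) with $S=\{k''\}$ and summing, we see that the
exceptional set has measure at most
\begin{equation}\label{Exceptional}
C^2Nn^{3d}2^{-\ell},
\end{equation}
which tends to $0$ as $n\to\infty$.

\smallskip
\noindent\textit{Step 2: most rectangles have a successor.}
Let $k$ be active at $x$ and $0\le i<N$. A \textit{successor} of $(k,i)$ at $x$
is a shape $k'=k+\ell_{i'}-\ell_i$, with $i<i'\le N$, that is active at $x$ and
satisfies
\[
R_{k'}(x)\subseteq R_k(x)[k-\ell_i].
\]
Group the pairs $(k,i)$ according to $k_0=k-\ell_i$, which takes at most
$(2n)^d$ values. Within a group, the pairs without a successor have distinct
rectangles $R_k(x)[k_0]$. Thus \eqref{Ancestors}, with
$S=\{k_0+\ell_i\colon0\le i\le N\}$, yields
\begin{equation}\label{Terminal}
\int\#\{(k,i)\text{ without a successor at }x\}\,d\mu(x)
\le C(2n)^d(N+1)^\theta.
\end{equation}

\smallskip
\noindent\textit{Step 3: most successors lie in a short list of rectangles.}
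Fix $0\le i<i'\le N$ and an $(i+1)$-block $B$ with least element $z$. Put
\[
z^+=z+\ell_{i+1}-\ell_i,\qquad B'=B+\ell_{i'}-\ell_i.
\]
Note that
\begin{equation}\label{Between}
k-\ell_i\le z^+\le k',\qquad k\in B,\ k'\in B'.
\end{equation}
For $P\in\DD_{z^+}$ let $y_P(x)$ be the proportion of the shapes $k'\in B'$
that are active at $x$ and satisfy $R_{k'}(x)\subseteq P$. Call $P$
\textit{popular} for $(x,i,i',B)$ if $y_P(x)\ge1/H$. There are at most $H$
popular rectangles.

Draw $H$ elements of $B'$ independently and uniformly. If $P$ is not popular,
the probability that $R_{k'}(x)\subseteq P$ for some drawn active shape $k'$ is
$1-(1-y_P(x))^H\ge Hy_P(x)/2$. Averaging \eqref{Ancestors} over the draws, we
obtain
\begin{equation}\label{Rare}
\int\#\{k'\in B'\text{ active}\colon R_{k'}(x)[z^+]\text{ is not popular}\}
\,d\mu(x)\le2CH^{\theta-1}\,\#B.
\end{equation}

Let $k$ be active at $x$, let $i<N$, and let $B$ be the $(i+1)$-block
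containing $k$. Call $(k,i)$ \textit{stable} at $x$ if $R_k(x)[k-\ell_i]$
contains a rectangle that is popular for $(x,i,i',B)$ for some $i'$. By
\eqref{Between}, $(k,i)$ is stable whenever it has a successor $k'$ with
$R_{k'}(x)[z^+]$ popular. Since $(k',i,i')$ determines $k$, it follows from
\eqref{Terminal}, \eqref{Rare} and \eqref{NH} that
\[
\int\#\{(k,i)\text{ unstable at }x\}\,d\mu(x)\le2^{d+1}Cn^d(N+1)^\theta.
\]
Call an active shape $k$ \textit{good} at $x$ if $x$ is not exceptional and
$(k,i)$ is unstable for at most $\zeta N$ values of $i$. By the last estimate,
(i), \eqref{NH} and \eqref{Exceptional}, for large $n$ we have
\begin{equation}\label{ManyGood}
\int\#\{k\text{ good at }x\}\,d\mu(x)\ge\frac{n^d}{2C}.
\end{equation}

\smallskip
\noindent\textit{Step 4: few good shapes share a value of $j_k$.}
Fix a point $x$ that is not exceptional, an integer $j$, and a set
$J\subseteq\{0,\dots,N-1\}$ with $\#J\le\zeta N$. Let $Z$ be the set of active
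shapes $k$ such that $j_k(x)=j$ and $(k,i)$ is stable for all $i\notin J$. Let
$\nu_i$ be the number of $i$-blocks that meet $Z$. Clearly $\nu_N\le2^{Nd}$,
and $\nu_i\le w^d\nu_{i+1}$ for every $i<N$.

Let $i\notin J$ and let $B$ be an $(i+1)$-block. For each $k\in Z\cap B$, the
rectangle $R_k(x)[k-\ell_i]$ contains one of at most $NH$ popular rectangles.
Each popular rectangle contains some $R_{k''}(x)$. As $x$ is not exceptional,
two shapes in $Z\cap B$ associated with the same popular rectangle are at
$\ell_\infty$-distance less than $(d+4)\ell_i$. Therefore
\[
\nu_i\le NH(d+5)^d\,\nu_{i+1},\qquad i\notin J.
\]
It follows that, with constants independent of $n$,
\[
\#Z\le\ell^d\nu_0\lesssim\ell^dw^{d\zeta N}\lesssim n^{d\alpha+d\zeta}.
\]
Sum over the at most $2^N$ sets $J$ and over the values $j=j_k(x)$, and
integrate. By (iii), the left-hand side of \eqref{ManyGood} is
$O(n^{d-\eta/2})$. This is a contradiction for large $n$.
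\end{proof}

\section{A lower estimate for $m$-term approximation using duality}\label{Lower}
\noindent
In this section $p\ne2$, and $\BB=(\xx_j)$ is a normalized unconditional basis
of $L_p$ with
\begin{equation}\label{LebHyp}
\Leb_m[\BB]\lesssim\log^\beta(2m),\quad m\in\NN.
\end{equation}
Put $s=\max\{p,p'\}$ and $t=\min\{p,p'\}$, so that $\kappa=1/2-1/s=1/t-1/2$.
Let $(u_j,v_j)=(\xx_j,\xx_j^*)$ if $p>2$, and $(u_j,v_j)=(\xx_j^*,\xx_j)$ if
$p<2$. Then $(u_j)$ and $(v_j)$ are biorthogonal, semi-normalized,
unconditional bases of $L_s$ and $L_t$ respectively. The passage from
\eqref{UpperU} to \eqref{Weak} below is the duality argument of
\cite[Section 2]{AAB}.

\begin{lemma}\label{Democracy}
If $\#A=m$ and $|\varepsilon_j|=1$, then
\begin{equation}\label{UpperU}
\Big\Vert\sum_{j\in A}\varepsilon_ju_j\Big\Vert_s\lesssim m^{1/s}\log^\beta(2m).
\end{equation}
Consequently, for $f\in L_t$, the $m$th largest of the numbers
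$|\langle f,u_j\rangle|$ is
\begin{equation}\label{Weak}
\lesssim m^{-1/t}\log^\beta(2m)\,\Vert f\Vert_t.
\end{equation}
\end{lemma}

\begin{proof}
Every normalized unconditional basis of $L_p$ has a subsequence equivalent to
the unit vector basis of $\ell_p$ \cite{KP}. Choose a set $A'$ of $m$ indices
from this subsequence, disjoint from $A$. Let
$f_1=\sum_{j\in A}\varepsilon_j\xx_j$ and $f_2=\sum_{j\in A'}\xx_j$. Testing the
definition of $\Leb_m=\Leb_m[\BB]$ on $f_1+2f_2$ and on $2f_1+f_2$ gives
\[
\Leb_m^{-1}m^{1/p}\lesssim\Vert f_1\Vert_p\lesssim\Leb_m\,m^{1/p}.
\]
If $p>2$, the right-hand inequality gives \eqref{UpperU}. If $p<2$, the
left-hand inequality and unconditionality show that the $i$th largest
coefficient of a norm-one function in $L_p$ is
$\lesssim i^{-1/p}\log^\beta(2i)$. Summing over $i\le m$ gives \eqref{UpperU}
by duality.

For \eqref{Weak}, pair $f$ with $\sum_{j\in A}\varepsilon_ju_j$, where $A$
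indexes the $m$ largest numbers $|\langle f,u_j\rangle|$ and
$\varepsilon_j\langle f,u_j\rangle\ge0$.
\end{proof}

Our test functions are
\begin{equation}\label{Test}
f_{k,\varepsilon}=\sum_{R\in\DD_k}\varepsilon_R\,\omega_R,
\qquad k\in\NN_0^d,\ \varepsilon\in\{-1,1\}^{\DD_k}.
\end{equation}
By \eqref{LP}, $\Vert f_{k,\varepsilon}\Vert_\rho\approx1$ for $1<\rho<\infty$.
The next proof uses random signs and a change of density, two classical tools
in the study of $L_p$ (see \cite{Maurey,JMST}).

\begin{theorem}\label{Block}
Assume \eqref{LebHyp}. Let $\alpha>0$ satisfy $d\alpha+\beta/\kappa<d-1$, and
let $M>0$. There is $\delta>0$ such that, for all large $n$ and every $n$-cube
$\KK$ with $\max_{k\in\KK}|k|\le Mn$, there are $k\in\KK$ and signs
$\varepsilon$ with
\[
\sigma_m[\BB](f_{k,\varepsilon})>\delta,\qquad m=2^{|k|+\lceil n^\alpha\rceil}.
\]
\end{theorem}

\begin{proof}
Let $\ell=\lceil n^\alpha\rceil$, and suppose that the conclusion fails for
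$\KK$, with $\delta$ to be fixed in Step 1. We shall build a configuration
forbidden by Proposition~\ref{Count}. Implicit constants do not depend on $n$
or $\KK$. Put
\[
a_{jR}=\langle\omega_R,v_j\rangle,\qquad b_{jR}=\langle\omega_R,u_j\rangle,
\]
and let $\bar a_{jk}$ and $\bar b_{jk}$ be the $\ell_2$-norms of
$(a_{jR})_{R\in\DD_k}$ and $(b_{jR})_{R\in\DD_k}$. Since
$\sum_ja_{jR}b_{jR}=\langle\omega_R,\omega_R\rangle=|R|$,
\begin{equation}\label{Trace}
\sum_j\sum_{R\in\DD_k}|a_{jR}b_{jR}|\ge1.
\end{equation}

\smallskip
\noindent\textit{Step 1: one set of indices for each shape.}
Fix $k\in\KK$ and choose $\varepsilon$ uniformly at random. A Rademacher sum
$X$ satisfies $\EE|X|\ge3^{-1/2}(\EE|X|^2)^{1/2}$. Hence, by unconditionality
and the triangle inequality,
\[
\Big\Vert\sum_j\bar a_{jk}u_j\Big\Vert_s
\lesssim\EE\Big\Vert\sum_j|\langle f_{k,\varepsilon},v_j\rangle|\,u_j\Big\Vert_s
\lesssim1.
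\]
In the same way $\Vert\sum_j\bar b_{jk}v_j\Vert_t\lesssim1$. Pairing these two
functions, and using that $L_s$ has cotype $s$, we get
\begin{equation}\label{Bars}
\sum_j\bar a_{jk}\bar b_{jk}\lesssim1,\qquad\sum_j\bar a_{jk}^{\,s}\lesssim1.
\end{equation}

Write $X_j=\xx_j^*(f_{k,\varepsilon})$. By our assumption and unconditionality,
for each $\varepsilon$ there is a set $A(\varepsilon)$ of at most
$2^{|k|+\ell}$ indices with
$\Vert\sum_{j\notin A(\varepsilon)}|X_j|\,\xx_j\Vert_p\lesssim\delta$. Let
\[
A_k=\{j\colon\PP(j\in A(\varepsilon))\ge1/100\},
\qquad\text{so that}\quad\#A_k\le100\cdot2^{|k|+\ell}.
\]
For $j\notin A_k$, the Cauchy--Schwarz inequality gives
\[
\EE\big(|X_j|\,\chi_{\{j\notin A(\varepsilon)\}}\big)
\ge(3^{-1/2}-10^{-1})(\EE|X_j|^2)^{1/2}.
\]
Averaging as before,
$\Vert\sum_{j\notin A_k}(\EE|X_j|^2)^{1/2}\xx_j\Vert_p\lesssim\delta$. Here
$(\EE|X_j|^2)^{1/2}$ equals $\bar a_{jk}$ if $p>2$, and $\bar b_{jk}$ if $p<2$.
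In both cases, pairing gives
$\sum_{j\notin A_k}\bar a_{jk}\bar b_{jk}\lesssim\delta$. We fix $\delta$ so
small that this sum is at most $1/4$.

\smallskip
\noindent\textit{Step 2: few rectangles for each index.}
Let
\[
\Pi_k=\{(j,R)\in A_k\times\DD_k\colon|a_{jR}|>2^{-\ell/2}\,\bar a_{jk}\}.
\]
Each $j$ occurs in at most $2^\ell$ pairs of $\Pi_k$. By \eqref{Bars}, the sum
of $|a_{jR}|^s$ over $(A_k\times\DD_k)\setminus\Pi_k$ is
$\lesssim2^{-\ell(s-2)/2}$. Since $\log(1+\#A_k)\lesssim n$ and
$\Vert\omega_R\Vert_t^t\approx|R|$, estimate \eqref{Weak} gives
\[
\sum_{R\in\DD_k}\sum_{j\in A_k}|b_{jR}|^t\lesssim n^{1+\beta t}.
\]
By H\"older's inequality, the sum of $|a_{jR}b_{jR}|$ over
$(A_k\times\DD_k)\setminus\Pi_k$ is at most $1/4$ for large $n$. Together with
\eqref{Trace} and Step 1, this shows that
\begin{equation}\label{Mass}
\sum_{(j,R)\in\Pi_k}|a_{jR}b_{jR}|\ge\frac12,\qquad k\in\KK.
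\end{equation}

\smallskip
\noindent\textit{Step 3: a change of density.}
Put
\[
U_R=\sum_j|a_{jR}u_j|^2,\qquad V_R=\sum_j|b_{jR}v_j|^2.
\]
As $(v_j)$ is unconditional,
$\Vert(\sum_j|\langle f,u_j\rangle v_j|^2)^{1/2}\Vert_t\lesssim\Vert f\Vert_t$,
and similarly for $(u_j)$ in $L_s$. Apply these inequalities to
$f=\sum_{R\in\RRR}\varepsilon_R\omega_R$, where $\RRR$ is a finite family of
dyadic rectangles, and average over the signs. Khintchine's inequality in
Hilbert space and \eqref{LP} give
\begin{equation}\label{Square}
\begin{aligned}
\int\Big(\sum_{R\in\RRR}U_R\Big)^{s/2}
&\lesssim\int_{\TT^d}\Big(\sum_{R\in\RRR}\chi_R\Big)^{s/2}dx,\\
\int\Big(\sum_{R\in\RRR}V_R\Big)^{t/2}
&\lesssim\int_{\TT^d}\Big(\sum_{R\in\RRR}\chi_R\Big)^{t/2}dx.
\end{aligned}
\end{equation}
Let $U_k=\sum_{R\in\DD_k}U_R$, $V_k=\sum_{R\in\DD_k}V_R$, and
$V=\Ave_{k\in\KK}V_k$. Then $\int U_k^{s/2}\lesssim1$ and
$\int V^{t/2}\lesssim1$. Choose $c\approx1$ so that $\varrho=c(1+V)^{t/2}$ has
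integral $1$, and put $d\mu=\varrho\,dx$.

From now on we replace $u_j$ by $\varrho^{-1/s}u_j$ and $v_j$ by
$\varrho^{-1/t}v_j$, keeping the numbers $a_{jR}$ and $b_{jR}$ unchanged. The
functions $U_R,V_R,U_k,V_k,V$ are rescaled accordingly, and their integrals and
norms, like those of $u_j$ and $v_j$, are taken with respect to $\mu$. This
preserves $\Vert v_j\Vert_t$, the identity $\int u_jv_j=1$, and the left-hand
sides of \eqref{UpperU} and \eqref{Square}. In addition, we now have
$V\lesssim1$ almost everywhere.

\smallskip
\noindent\textit{Step 4: localization.}
For $u,v\ge0$ and $\lambda>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Trunc}
\int_{\{v\le\lambda\}}uv\,d\mu
\le\lambda^{1-t/2}\,\Vert u\Vert_2\,\Vert v\Vert_t^{t/2}.
\end{equation}
For $\tau>0$ define $\lambda_j$ by $\lambda_j^{1-t/2}\Vert u_j\Vert_2=\tau$, and
let
\[
E_R=\{V_R>\tau^2\},\qquad G_j=\{|v_j|>\lambda_j\}.
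\]
Write $D_{jR}=|a_{jR}b_{jR}u_jv_j|$, and note that
$\sum_jD_{jR}\le(U_RV_R)^{1/2}$. By \eqref{Trunc} and \eqref{Square},
\[
\sum_{R\in\DD_k}\sum_j\int_{E_R^c}D_{jR}\,d\mu
\lesssim\tau^{1-t/2}\sum_{R\in\DD_k}\Big(|R|\int U_R\,d\mu\Big)^{1/2}
\lesssim\tau^{1-t/2}.
\]
By \eqref{Trunc} and \eqref{Bars},
\[
\sum_{R\in\DD_k}\sum_j\int_{G_j^c}D_{jR}\,d\mu
\lesssim\tau\sum_j\bar a_{jk}\bar b_{jk}\lesssim\tau.
\]
Fix $\tau$, independent of $n$, so that each of these two sums is at most
$1/8$. Let
\[
\Omega_k=\bigcup_{(j,R)\in\Pi_k}G_j\cap E_R.
\]
For $x\in\Omega_k$, let $(j_k(x),R_k(x))$ be the first pair $(j,R)$, in a fixed
enumeration of $\Pi_k$, with $x\in G_j\cap E_R$.

\smallskip
\noindent\textit{Step 5: properties \textup{(i)--(iv)}.}
Since $\int|u_jv_j|\,d\mu\ge1$, \eqref{Mass} and the choice of $\tau$ give
$\int_{\Omega_k}(U_kV_k)^{1/2}d\mu\ge1/4$. Average over $k\in\KK$ and apply
H\"older's inequality with $1/s+1/2+\kappa=1$:
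\[
\frac14\le\Big(\Ave_k\int U_k^{s/2}d\mu\Big)^{1/s}
\Big(\int V\,d\mu\Big)^{1/2}\Big(\Ave_k\mu(\Omega_k)\Big)^\kappa
\lesssim\Big(\Ave_k\mu(\Omega_k)\Big)^\kappa.
\]
This is (i). Property (ii) follows from Steps 1 and 2.

For a set $A$ of $i$ indices, averaging \eqref{UpperU} over the signs gives
\[
\sum_{j\in A}\Vert u_j\Vert_2^2\lesssim i^{2/s}\log^{2\beta}(2i).
\]
So the $i$th largest of the numbers $\Vert u_j\Vert_2$, $j\in\bigcup_kA_k$, is
$\lesssim i^{-\kappa}\log^\beta(2i)$. By Chebyshev's inequality,
$\mu(G_j)\lesssim\lambda_j^{-t}\approx\Vert u_j\Vert_2^{1/\kappa}$. As
$\log\#\bigcup_kA_k\lesssim n$,
\[
\sum_{j\in\bigcup_kA_k}\mu(G_j)\lesssim n^{1+\beta/\kappa}.
\]
Since $x\in G_{j_k(x)}$, we obtain (iii) with
$\eta=d-1-d\alpha-\beta/\kappa>0$.

Finally, given $S$ and $Q$, let $\RRR$ consist of the rectangles in
$\bigcup_{k\in S}\DD_k$ that are contained in $Q$. By \eqref{Square},
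\[
\mu\Big(\bigcup_{R\in\RRR}E_R\Big)
\le\tau^{-t}\int\Big(\sum_{R\in\RRR}V_R\Big)^{t/2}d\mu\lesssim(\#S)^{t/2}|Q|.
\]
Since $x\in E_{R_k(x)}$, this gives (iv) with $\theta=t/2<1$. For large $n$ we
have contradicted Proposition~\ref{Count}.
\end{proof}

\section{Estimates for tensor powers of a general Haar system}\label{Upper}
\noindent
Fix $0<\alpha\le1-1/d$ and put
\begin{equation}\label{Gamma}
\gamma=d-1-d\alpha\ge0.
\end{equation}
As in Kamont's example \cite{Kamont}, we use a general Haar system. To reach
the optimal exponent we must skip as few dyadic levels as possible. We achieve
this by letting the skipped levels vary from point to point.

For $k\in\NN_0$ let $\lambda(k)$ be the power of two in
$[(k+1)^\alpha,2(k+1)^\alpha)$. Define a tree $\TTT$ of dyadic intervals with
root $[0,1)$ as follows. If $I\in\TTT$ has level $k$, cut it into $\lambda(k)$
equal parts, numbered $0,\dots,\lambda(k)-1$ from left to right. Cut the $i$th
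part into the dyadic intervals of level $k+\lambda(k)+i$. These intervals are
the \textit{children} of $I$. Each part contains at least two children, and
there are at most $2^{2\lambda(k)}$ children in all.

Let $\CCC$ consist of the root and of all intervals of $\TTT$ that are not the
rightmost child of their parent. For such a child $J$, let $J^+$ be the portion
of its parent lying to the right of $J$. Then $|J^+|\ge|J|$. Put
\[
\psi_{[0,1)}=1,\qquad\psi_J=\chi_J-\frac{|J|}{|J^+|}\chi_{J^+}.
\]
On each parent these are the classical Helmert contrasts. For
$R=J_1\times\dots\times J_d\in\CCC^d$ let
$\psi_R=\psi_{J_1}\otimes\dots\otimes\psi_{J_d}$.

\begin{lemma}\label{Basis}
The system $(\psi_J)_{J\in\CCC}$ is orthogonal, and every Haar function of
level $k$ is a linear combination of at most $2^{4(k+1)^\alpha}$ of its
elements. For $1<\rho<\infty$, $(\psi_R)_{R\in\CCC^d}$ is an unconditional
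basis of $L_\rho$, and
\begin{equation}\label{LPpsi}
\Big\Vert\sum_Rc_R\psi_R\Big\Vert_\rho\approx
\Big\Vert\Big(\sum_R|c_R|^2\chi_R\Big)^{1/2}\Big\Vert_\rho .
\end{equation}
\end{lemma}

\begin{proof}
Order $\CCC$ by generations, and from left to right within each generation.
Apart from the first, each $\psi_J$ has mean zero on its support $J\cup J^+$,
where all the earlier functions are constant. So $(\psi_J)$ is a martingale
difference sequence. It is therefore orthogonal, and it is unconditional in
$L_\rho(\TT)$ by Burkholder's theorem \cite{Burk}.

By counting dimensions, the functions $\psi_J$ attached to the children of
$I\in\TTT$ span all mean-zero functions on $I$ that are constant on the
children. Given a dyadic interval $I'$ of level $k$, let $I$ be the smallest
interval of $\TTT$ containing it. Every child of $I$ that meets $I'$ is
properly contained in $I'$. Hence $h_{I'}$ lies in this span, whose dimension
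is at most $2^{2\lambda(k)}$. In particular the system is complete.

Khintchine's inequality, applied in each variable, gives \eqref{LPpsi} with
$\psi_R^2$ in place of $\chi_R$. If $\MM$ denotes the strong maximal operator,
then $\chi_R\le|\psi_R|\le2^d\MM\chi_R$. The Fefferman--Stein inequality
\cite{FS}, applied in each variable, says that $\MM$ is bounded on
$L_\rho(\ell_2)$. This proves \eqref{LPpsi}.
\end{proof}

For $x\in[0,1)$ let $\Lambda(x)$ be the set of levels of the intervals of
$\TTT$ that contain $x$.

\begin{lemma}\label{Levels}
\textup{(a)} For $x\in[0,1)$, $k\in\NN_0$ and $T\ge1$,
\[
\#\{k'\in\Lambda(x)\colon|k'-k|\le2dT\}\lesssim1+T(k+T)^{-\alpha}.
\]
\textup{(b)} If $I\in\TTT$ has level $k$ and $k'>k$, then
\[
|\{x\in I\colon k'\in\Lambda(x)\}|\lesssim(k')^{-\alpha}|I|.
\]
\end{lemma}

\begin{proof}
The element of $\Lambda(x)$ that follows $l$ is at least $l+(l+1)^\alpha$. If
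$k\ge4dT$, the gaps in the range considered in (a) are at least $(k/2)^\alpha$,
and (a) follows. Otherwise the levels in question lie in $[0,6dT]$. Summing
over dyadic ranges shows that this interval contains $O(T^{1-\alpha})$ elements
of $\Lambda(x)$, which again gives (a).

For (b), consider the intervals $J\in\TTT$, $J\subseteq I$, that have children
of level $k'$. The level $l$ of such an interval satisfies
$l+\lambda(l)\le k'<l+2\lambda(l)$. A proper descendant of $J$ has level
$l'\ge l+\lambda(l)$, so $l'+\lambda(l')>k'$. Hence these intervals are
pairwise disjoint. The children of level $k'$ fill the fraction $1/\lambda(l)$
of $J$. Since $k'<5(l+1)$, we have $\lambda(l)\ge(k'/5)^\alpha$, and (b)
follows.
\end{proof}

\begin{lemma}\label{Overlap}
Let $\RRR\subseteq\TTT^d$ consist of at most $m$ rectangles, all of the same
volume. Then
\[
\sum_{R'\in\RRR}|R\cap R'|\lesssim|R|\log^\gamma(2m),\qquad R\in\RRR.
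\]
\end{lemma}

\begin{proof}
Let $k$ and $k'$ denote the shapes of $R$ and $R'$, and put
$T'=\max_i(k_i'-k_i)$. As $|k'|=|k|$, we have $T'\ge0$. The rectangles with
$T'=0$ have shape $k$ and contribute $|R|$. Since $|R\cap R'|\le2^{-T'}|R|$,
those with $T'>\log_2m$ contribute at most $|R|$.

Now fix a coordinate $i$ and a power of two $T$ with $1\le T\le\log_2m$.
Consider the rectangles with $T\le T'=k_i'-k_i<2T$. They satisfy
$|k_l'-k_l|\le2dT$ for all $l$. They exist only if $T\le dk^*$, where
$k^*=\max_{l\ne i}k_l$, because $\sum_{l\ne i}(k_l-k_l')=T'$.

Let $x$ be uniformly distributed in $R$. If $x\in R'$, then
$k_l'\in\Lambda(x_l)$ for every $l$, and $R'$ is determined by $x$ and $k'$.
Freeze $x_l$ for $l\ne i$, and use Lemma~\ref{Levels}(a) to count the choices
of $k_l'$, $l\neq i$. Each choice determines $k_i'\ge k_i+T$. By
Lemma~\ref{Levels}(b), the probability that $k_i'\in\Lambda(x_i)$ is
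$O(T^{-\alpha})$. So the expected number of these rectangles that contain $x$
is
\[
\lesssim T^{-\alpha}\prod_{l\ne i}\big(1+T(k_l+T)^{-\alpha}\big)
\lesssim T^\gamma\big(T^{\alpha-1}+(T/k^*)^\alpha\big).
\]
Here we kept one factor with $k_l=k^*$ and bounded the others by
$2T^{1-\alpha}$. Since $0<\alpha<1$, the sum over the powers of two
$T\le\min\{dk^*,\log_2m\}$ is $O(\log^\gamma(2m))$. It remains to sum over $i$.
\end{proof}

Let $\BB_\alpha^{(p)}$ be the $L_p$-normalization of
$(\mathcal U\psi_R)_{R\in\CCC^d}$. By Lemma~\ref{Basis}, it is an unconditional
basis of $L_p$. Each $\psi_J$ is a dyadic step function, so
$\BB_\alpha^{(p)}$ is the normalized tensor power of an orthonormal basis of
trigonometric polynomials.

\begin{proposition}\label{UpperLeb}
For $1<p<\infty$, $p\neq2$, we have
$\Leb_m[\BB_\alpha^{(p)}]\lesssim\log^{\gamma\kappa}(2m)$.
\end{proposition}

\begin{proof}
Up to factors bounded above and below, the basis consists of the functions
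$|R|^{-1/p}\,\mathcal U\psi_R$ and its dual of the functions
$|R|^{-1/p'}\mathcal U\psi_R$. Let $s=\max\{p,p'\}$ and $t=\min\{p,p'\}$. By
Theorem~\ref{Bidem} and \eqref{LPpsi}, it suffices to show that every family
$\RRR\subseteq\CCC^d$ of $m$ rectangles satisfies
\begin{align}
\int\Big(\sum_{R\in\RRR}|R|^{-2/t}\chi_R\Big)^{t/2}&\le m,\label{Small}\\
\int\Big(\sum_{R\in\RRR}|R|^{-2/s}\chi_R\Big)^{s/2}
&\lesssim m\log^{\gamma(s/2-1)}(2m).\label{Large}
\end{align}
Inequality \eqref{Small} holds because $t/2<1$.

Let $\RRR_n$ consist of the rectangles of $\RRR$ with volume $2^{-n}$. Put
$m_n=\#\RRR_n$ and $N_n=\sum_{R\in\RRR_n}\chi_R$. By Lemma~\ref{Overlap} there
is $\Gamma\approx\log^\gamma(2m)$ such that, for all $n$, we have
$N_n\le\Gamma$ on at least half of each $R\in\RRR_n$. We now use the duality
argument of C\'ordoba and Fefferman \cite{CF}. For $f\ge0$,
\[
\int N_nf=\sum_{R\in\RRR_n}\int_Rf
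\le2\sum_{R\in\RRR_n}\int_{R\cap\{N_n\le\Gamma\}}\MM f
\le2\int\min\{N_n,\Gamma\}\,\MM f.
\]
Since $\MM$ is bounded on $L_t$, it follows that
$\int N_n^s\lesssim\Gamma^{s-1}m_n2^{-n}$.

Put $y_n=N_n/\Gamma$ and $\Phi=\sum_n2^n(y_n+y_n^s)$. Then
$\int\Phi\lesssim m/\Gamma$. At each point, use $y_n\le(2^{-n}\Phi)^{1/s}$ when
$2^n\le\Phi$, and $y_n\le2^{-n}\Phi$ when $2^n>\Phi$. As $s>2$, summing the two
geometric series gives $\sum_n2^{2n/s}y_n\lesssim\Phi^{2/s}$. Hence the
left-hand side of \eqref{Large} is
$\lesssim\Gamma^{s/2}\int\Phi\lesssim m\Gamma^{s/2-1}$.
\end{proof}

\begin{proposition}\label{UpperRate}
Let $1<p,q<\infty$ and $r>(1/q-1/p)_+$. The basis $\BB_\alpha^{(p)}$
approximates $W^r_q$, and every class $\mathbf W^{\rr}_q$ with $g(\rr)=r$, with
order $r$ and loss $\alpha$.
\end{proposition}

\begin{proof}
The classes shrink as $q$ grows, so we may assume that $a=1/q-1/p\ge0$. Expand
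a function $f$ from one of the classes in the tensor products of the functions
$1$ and $\omega_I$, assigning level $0$ to the factor $1$. Let $c^{(k)}$ be the
vector of the coefficients of shape $k$. A combination of the products of shape
$k$ with coefficients $c$ has $L_\rho$-norm
$\approx2^{-|k|/\rho}\Vert c\Vert_{\ell_\rho}$. By the location of the spectra
and the Marcinkiewicz multiplier theorem, we have the usual estimate
\[
2^{-|k|/q}\Vert c^{(k)}\Vert_{\ell_q}\lesssim2^{-r|k|}.
\]
In the anisotropic case this uses $\max_ir_ik_i\ge g(\rr)|k|$.

Choose $\nu>0$ with $(1+\nu)a<r$, and let $n\in\NN$. Keep all the terms with
$|k|\le n$. For $|k|>n$, keep the $m_k=\lfloor2^{n-\nu(|k|-n)}\rfloor$ largest
coefficients of shape $k$. The discarded coefficients have $\ell_p$-norm at
most $(m_k+1)^{-a}\Vert c^{(k)}\Vert_{\ell_q}$. So the error in $L_p$ is
\[
\lesssim\sum_{|k|>n}2^{-r|k|}\,2^{(1+\nu)a(|k|-n)}\lesssim n^{d-1}2^{-rn}.
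\]
We have kept $O(n^d2^n)$ terms, all with $|k|\le(1+1/\nu)n$. By
Lemma~\ref{Basis}, each is a combination of $2^{O(n^\alpha)}$ elements of
$\BB_\alpha^{(p)}$. Thus, for some constant $C$,
\[
\sigma_m[\BB_\alpha^{(p)}](f)\lesssim n^{d-1}2^{-rn}
\quad\text{whenever }m\ge2^{n+Cn^\alpha}.
\]
For large $m$, taking the largest admissible $n$ gives \eqref{Loss}.
\end{proof}

We can now assemble the proofs of the theorems announced in
Section~\ref{Intro}.

\begin{proof}[Conclusion of the proof of Theorems~\ref{MainGreedy} and
\ref{Main}]
Greedy bases are unconditional, so it suffices to prove Theorem~\ref{Main}.
Condition (b) persists if $\alpha$ is replaced by $\min\{\alpha,1-1/d\}$. Hence
(b) implies (a) by Propositions~\ref{UpperLeb} and \ref{UpperRate}.

Suppose that (a) holds and (b) fails. Choose $\alpha'>\alpha$ with
$d\alpha'+\beta/\kappa<d-1$, and let $\KK=\{n,\dots,2n-1\}^d$. By Bernstein's
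inequality, $\Vert f_{k,\varepsilon}\Vert_{W^r_q}\lesssim2^{r|k|}$. So
\eqref{Loss} gives, for all $k\in\KK$, all $\varepsilon$, and
$m=2^{|k|+\lceil n^{\alpha'}\rceil}$,
\begin{equation}\label{TooGood}
\sigma_m[\BB](f_{k,\varepsilon})\lesssim2^{-rn^{\alpha'}}\exp(C'n^\alpha).
\end{equation}
The right-hand side tends to $0$ as $n\to\infty$. This contradicts
Theorem~\ref{Block} applied with $\alpha'$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{Universal}]
Sufficiency follows again from Propositions~\ref{UpperLeb} and \ref{UpperRate}.
For necessity, let $\BB$ be as in the statement. For $C\in\NN$, let $O_C$ be
the set of all $\rr\in O$ such that
\[
\sigma_m[\BB](f)\le Cm^{-g(\rr)}\exp(C(\log m)^\alpha)\,\Vert f\Vert_{\rr,q}
\]
for every $m\ge2$ and every trigonometric polynomial $f$. These sets are closed
in $O$ and cover $O$. By Baire's theorem, one of them contains a closed ball,
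centered at some $\rr^0$. Put $r=g(\rr^0)$.

Let $\KK$ be the $n$-cube with $k_i^0=\lceil Anr/r_i^0\rceil$, where $A$ is a
large constant. For $k\in\KK$ put $\rr(k)=(r|k|/k_i)_{i=1}^d$, so that
$g(\rr(k))=r$. Since $\sum_ir/r_i^0=1$, we can fix $A$ so large that $\rr(k)$
lies in the ball for all $n$ and all $k\in\KK$. Bernstein's inequality holds
uniformly on the ball and gives
\[
\Vert f_{k,\varepsilon}\Vert_{\rr(k),q}
\lesssim\sum_{i=1}^d2^{r_i(k)k_i}=d\,2^{r|k|}.
\]
If $d\alpha+\beta/\kappa<d-1$, we obtain \eqref{TooGood} as before, and this
contradicts Theorem~\ref{Block}.
\end{proof}

\begin{corollary}
Let $p,q,r$ be as in Theorem~\ref{MainGreedy}. If $\BB$ is a normalized
unconditional basis of $L_p$ with $\sigma_m[\BB](W^r_q)=O(m^{-r}(\log m)^C)$
for some $C$, then
\[
\limsup_{m\to\infty}\frac{\log\Leb_m[\BB]}{\log\log m}
\ge(d-1)\left|\frac12-\frac1p\right|.
\]
\end{corollary}

\begin{proof}
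Such a basis has loss $\alpha$ for every $\alpha>0$. Let $\alpha\to0$ in
Theorem~\ref{Main}.
\end{proof}

\section*{Annex: Summary of the main notation}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c l c}\hline
\textbf{Symbol} & \textbf{Meaning} & \textbf{Reference}\\ \hline
$\alpha$ & Exponent of the loss in the rate & \eqref{Loss}\\
$\beta$ & Exponent of the Lebesgue greedy constants & \eqref{LebHyp}\\
$\gamma$ & The number $d-1-d\alpha$ & \eqref{Gamma}\\
$\kappa$ & The number $|1/2-1/p|$ & \eqref{Kappa}\\
$\varphi_m,\ \varphi_m^*$ & Fundamental functions with signs & \eqref{Fund}\\
$\omega_R$ & Hyperbolic Meyer wavelets & \eqref{LP}\\
$f_{k,\varepsilon}$ & Test functions of shape $k$ & \eqref{Test}\\
$\KK$ & An $n$-cube of shapes & \eqref{Cube}\\ \hline
\end{tabular}
\end{center}

\end{document}
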